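\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ho}{\mathring{H}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The exact Besov regularity of parabolic PDEs\\ on polyhedral domains}
\author{Claude}
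\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spatial smoothness in the scale $B^\eta_{\tau,\tau}$, $\frac1\tau=\frac\eta3+\frac12$, of solutions to parabolic Dirichlet problems of order $2m$ on polyhedral cones and domains of polyhedral type in $\R^3$. If the right-hand side has $\gamma-2m$ derivatives in space, with edge weight $a$, and $\sigma\ge0$ derivatives in time, then the critical smoothness is
\[
\min\big\{\gamma,\ 3(a+2m),\ 3m(1+\sigma)+\tfrac34,\ 3(m+\delta_+)\big\},
\]
where $m-1+\delta_+$ is the leading edge exponent. No assumption on the operator pencils is made, and the bound is sharp for every operator and every domain under consideration. The corresponding result holds for the scales that govern approximation in $H^\kappa$, $0\le\kappa\le m$.

{\em Math Subject Classifications. Primary:} 35B65, 35K35, 46E35. {\em Secondary:} 35K05, 41A25, 65M12.
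\end{abstract}

\tableofcontents

\section{Introduction}

We study the parabolic problem
\begin{equation}\label{parab}
\left\{\begin{array}{rl}
\LL u:=\partial_tu+(-1)^mL(x,t;D_x)u\ =\ f&\text{ in }D_T=D\times(0,T),\\
\partial_{\mathbf n}^{\,j}u\ =\ 0&\text{ on the faces of }D,\quad j=0,\dots,m-1,\\
u|_{t=0}\ =\ 0&\text{ in }D,
\end{array}\right\}
\end{equation}
where $D\subset\R^3$ is a polyhedral cone or a bounded domain of polyhedral type and
\[
L(x,t;D_x)=\sum_{|\alpha|,|\beta|\le m}D^\alpha_x\big(a_{\alpha\beta}(x,t)D_x^\beta\big)
\]
is strongly elliptic. We ask for which $\eta$ the solution belongs, locally in space, to
\begin{equation}\label{scale}
L_2\big((0,T),B^\eta_{\tau,\tau}(D)\big),\qquad \frac1\tau=\frac\eta3+\frac12 .
\end{equation}
Membership in this {\em adaptivity scale} means that $u(t)$ can be approximated with $N$ wavelets up to an $L_2$-error of order $N^{-\eta/3}$. The largest possible $\eta$ is therefore the benchmark for spatially adaptive schemes, see \cite{CDD01,DV98}.

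For elliptic equations this subject goes back to Dahlke and DeVore \cite{DDV97}; polyhedral domains were treated by Hansen \cite{Han15}. For \eqref{parab} on cones, Dahlke and Schneider \cite[Thms.~4.5, 4.9]{DS19}, building on \cite{LL15}, obtained Besov smoothness
\begin{equation}\label{old}
\eta<\min(\gamma,3m)
\end{equation}
for right-hand sides with values in Kondratiev spaces $\calk^{\gamma-2m}_{2,a}$, $|a|\le m$. They assume that $f$ has several, or infinitely many, time derivatives, that these vanish at $t=0$, and that certain strips contain no eigenvalues of the edge and vertex pencils. The result was carried over to bounded domains of polyhedral type in \cite{DS21} and to further semilinear problems in \cite{DHS21}. The sharp embedding of Hansen, Scharf and Schneider \cite{HSS24} allows one to replace $3m$ by $3(a+2m)$ in this approach. All the hypotheses then remain in force, so the admissible $a$ still depend on the vertices. Related results for second order operators are the space-time estimates in \cite{AG12,DS21b} and the Green function bounds on polyhedra in \cite{KLS25}.

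In the present paper we remove these hypotheses and find the optimal bound. Let $f$ have $\sigma\ge0$ time derivatives with values in a space $\W^{\gamma-2m}_a$, $a\ge-m$, which contains both $\calk^{\gamma-2m}_{2,a}$ and $H^{\gamma-2m}$. Theorem \ref{thm-main} shows that \eqref{scale} holds for all
\begin{equation}\label{new}
\eta<\min\big\{\gamma,\ 3(a+2m),\ 3m(1+\sigma)+\tfrac34,\ 3(m+\delta_+)\big\}.
\end{equation}
Here $\delta_+\ge\frac12$ is determined by the edge pencils, and the vertex pencils play no role. The choice $\sigma=0$ already contains \eqref{old}, with no time derivative of $f$, no compatibility condition and no spectral assumption. The third term in \eqref{new} comes from boundary layers along the faces, which appear when $f$ oscillates in time.

Theorem \ref{thm-sharp} shows that \eqref{new} cannot be improved for any $L$ and any $D$. If the edge eigenvalues are constant along each edge and in time, then \eqref{new} is necessary and sufficient. This covers operators with constant principal part on polyhedra. Both theorems also apply to the scales belonging to approximation in $H^\kappa$, up to the energy norm $\kappa=m$.

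We do not use a global estimate in Kondratiev spaces. On each dyadic space-time cylinder we compare $u$ with a local solution whose right-hand side is a polynomial. This device comes from Schauder theory, see in particular Wang \cite{Wan06}. The differences between consecutive scales are as regular as the edges permit, and they can be split into atoms. This gives a shift theorem for general data, Theorem \ref{thm-shift}. The counting of cubes follows \cite{DDV97,Han15}. The treatment of polynomial terms at an edge uses an idea of Dauge \cite{Dau88}, and contour integrals for variable edge exponents are taken from Costabel and Dauge \cite{CD93}.

Section \ref{Sect-2} introduces the function spaces and Section \ref{Sect-3} contains the weighted estimates. Besov regularity is proved in Section \ref{Sect-4} and its sharpness in Section \ref{Sect-5}. Section \ref{Sect-6} lists the resulting approximation rates.

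\section{Function spaces}\label{Sect-2}

\subsection{Preliminaries}

Functions are complex-valued. We write $\|u|X\|$ for the (quasi-)norm in $X$ and $\|u\|_E$ for the norm in $L_2(E)$. The symbols $\lesssim$ and $\sim$ hide constants that are independent of the functions, cubes and scales involved.

\begin{definition}
A {\em model domain} is a set $\KK\times\R^{3-e}$ with coordinates $(y,z)$. Here either $e=0$ (the whole space), or $e=1$ and $\KK=(0,\infty)$, or $e=2$ and $\KK$ is the open quadrant or the complement of the closed quadrant.

A {\em polyhedral cone} is an open cone $K\subset\R^3$ with vertex $0$ such that, near each point of $\overline K\setminus\{0\}$, some $C^\infty$-diffeomorphism of a full neighbourhood maps $K$ onto a model domain. A bounded domain is {\em of polyhedral type} if near each point of its closure it is diffeomorphic in this sense to a model domain or to a polyhedral cone.
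\end{definition}

The boundary points with $e=1$ and $e=2$ form the {\em faces} and the {\em edges}. The remaining ones form the finite set $S_0$ of {\em vertices}. A linear map takes every plane angle of opening $\theta\in(0,2\pi)\setminus\{\pi\}$ to one of the two models. So we have the domains of \cite[Def.~4.1.1]{MR10}, except that slits are excluded.

Throughout, $D$ is a domain of one of these two kinds with at least one edge, and $S$ is the union of its edges and vertices. We put $\varrho=\min(1,\dist(\cdot,S))$. By $\varrho_0\sim\min(1,\dist(\cdot,S_0))$ we denote a regularized distance, so that $|D^\alpha\varrho_0|\lesssim\varrho_0^{1-|\alpha|}$.

We fix a cut-off function $\varphi\in C_0^\infty(\R^3)$; for bounded $D$ one may take $\varphi=1$ on $D$. For a dyadic cube $Q$ with side length $\ell_Q$, let $cQ$ be the concentric open cube with side length $c\ell_Q$, and put $Q^*=6Q$. For $j\ge j_0$ let $\mathcal Q_j$ be the set of dyadic cubes with $\ell_Q=2^{-j}$ for which $2Q$ meets $D\cap\supp\varphi$. Note that
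\begin{equation}\label{nested}
Q\in\mathcal Q_j,\quad Q'\in\mathcal Q_{j-1},\quad 2Q\cap2Q'\ne\emptyset\qquad\Longrightarrow\qquad Q^*\subset Q'^*.
\end{equation}
A cube $Q\in\mathcal Q_j$ is {\em exceptional} if $j=j_0$ or $\dist(Q^*,S_0)\le c_0\ell_Q$, and {\em regular} otherwise. Each level contains a bounded number of exceptional cubes. A regular cube is an {\em interior cube} if $Q^*\subset D$ and a {\em boundary cube} otherwise.

We fix $c_0$ and $j_0$ large. Compactness and the dilation invariance of cones give the following, uniformly for all regular cubes.
\begin{itemize}
\item[(G1)] $Q^*\cap D$ contains a ball of radius $\sim\ell_Q$. It is contained in a Lipschitz domain $U_Q\subset D$ of diameter $\sim\ell_Q$, and the Lipschitz character of $\ell_Q^{-1}U_Q$ is bounded.
\item[(G2)] After dilation to $\ell_Q=1$, the set $\overline{2Q\cap D}$ is covered by the central parts of boundedly many charts onto model domains. The charts lie in $Q^*$, and they and their inverses have bounded derivatives of each order. Charts with $e=2$ occur only if $Q^*$ meets $S$, and in them $|y|$ is comparable to the dilated distance to $S$.
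\item[(G3)] Put $r_Q=\sup_{U_Q}\varrho\gtrsim\ell_Q$. The number of cubes with $\ell_Q=\ell$ and $r_Q\sim r$ is $\lesssim r^2\ell^{-3}$. The number of boundary cubes among them is $\lesssim r\ell^{-2}$.
\end{itemize}
Finally, $\mathcal I_Q$ denotes the set of dyadic intervals of length $\ell_Q^{2m}$ that meet $(0,T)$.

\subsection{Sobolev and weighted Sobolev spaces}

We write $H^k=W^k_2$, $\Ho^m$ for the closure of the test functions in $H^m$, and $H^{-m}$ for the dual of $\Ho^m$. On the sets $Q^*\cap D$ we equip $\Ho^m$ with the norm $\|\nabla^m\cdot\|$ and $H^{-m}$ with the dual norm. For $k\in\N_0$ and $a\in\R$ the Kondratiev space $\calk^k_{2,a}(D)$ and its non-homogeneous version $\W^k_a(D)$ are defined by
\[
\|f|\calk^k_{2,a}\|^2=\sum_{|\alpha|\le k}\|\varrho^{|\alpha|-a}D^\alpha f\|_D^2,\qquad
\|f|\W^k_a\|^2=\sum_{|\alpha|\le k}\|\varrho^{(|\alpha|-a)_+}D^\alpha f\|_D^2 .
\]
Thus $\W^k_a$ contains $\calk^k_{2,a}$ and $H^k$. It equals $\calk^k_{2,a}$ for $a\le0$ and $H^k$ for $a\ge k$. Hardy's inequality (cf.\ \cite[Lem.~3.1.6]{MR10}) and its dual form read
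\begin{equation}\label{hardy}
\|w|\calk^m_{2,m}\|\lesssim\|w|H^m\|\quad(w\in\Ho^m(D)),\qquad \|f|H^{-m}\|\lesssim\|\varrho^mf\| .
\end{equation}
The second estimate holds on $D$ and uniformly on the sets $Q^*\cap D$. In particular $\W^k_a(D)\hookrightarrow H^{-m}(D)$ for $a\ge-m$. We also need the weighted Poincar\'e inequality on Lipschitz domains \cite{BS88}. For $k\ge1$ it gives
\begin{equation}\label{poincare}
\inf_{\deg P<k}\|f-P\|_{U_Q}\lesssim\|\dist(\cdot,\partial U_Q)^k\nabla^kf\|_{U_Q}\lesssim\|\min(\ell_Q,\varrho)^k\nabla^kf\|_{U_Q}.
\end{equation}

For a Hilbert space $X$ and $\sigma\ge0$, let $H^\sigma_+((0,T),X)$ consist of the restrictions of those $f\in H^\sigma(\R,X)$ that vanish for $t<0$, with the quotient norm. For $\sigma<\frac12$ this is all of $H^\sigma((0,T),X)$. For $\sigma\in\N$ it is the subspace defined by $\partial_t^jf(0)=0$, $j<\sigma$.

\subsection{Besov spaces}

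We use the spaces $B^s_{\tau,\tau}(\R^d)$ of \cite{Tri83,Tri06} and define $B^s_{\tau,\tau}(D)$ by restriction. Throughout,
\begin{equation}\label{param}
\eta>0,\quad\kappa\ge0,\quad\frac1\tau=\frac\eta3+\frac12,\quad s=\kappa+\eta,\qquad \mathcal B:=L_2\big((0,T),B^s_{\tau,\tau}(D)\big).
\end{equation}
Then $\tau<2$, $s>3(\frac1\tau-1)_+$ and $B^s_{\tau,\tau}(\R^3)\hookrightarrow H^\kappa(\R^3)$. In this range the spaces are characterized by differences, by atoms without moment conditions, and by wavelets, and they are locally invariant under diffeomorphisms.

For $L_2$-normalized Daubechies wavelets of sufficiently high order one has
\begin{equation}\label{wavelet}
\|g|B^s_{\tau,\tau}(\R^3)\|^\tau\sim\sum_{j,i}\big(2^{j\kappa}|\langle g,\psi_{j,i}\rangle|\big)^\tau ,
\end{equation}
where $j$ is the level. For $e=1,2$, the characterization by differences and Sobolev's embedding give
\begin{equation}\label{slice}
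\int_{\R^{3-e}}\|g(\cdot,z)|B^s_{\tau,\tau}(\R^e)\|^\tau\ud z\lesssim\|g|B^s_{\tau,\tau}(\R^3)\|^\tau,\qquad B^s_{\tau,\tau}(\R^e)\hookrightarrow H^{s-e\eta/3}(\R^e).
\end{equation}

\begin{lemma}\label{lem-atom}
Fix an integer $l>s+2$. For dyadic cubes $P$ with $\ell_P\le1$ let $h_P$ be supported in $2P\times(0,T)$, and put $|h_P|_P=\sum_{|\alpha|\le l}\ell_P^{|\alpha|}\|D_x^\alpha h_P\|_{\R^3\times(0,T)}$. Then
\[
\Big\|\sum_Ph_P\,\Big|\,\mathcal B\Big\|^\tau\lesssim\sum_P\big(\ell_P^{-\kappa}|h_P|_P\big)^\tau .
\]
\end{lemma}

\begin{proof}
By Sobolev's embedding, $h_P(t)$ is an $(s,\tau)$-atom multiplied by a coefficient
\[
\lambda_P(t)\lesssim\ell_P^{3/\tau-s-3/2}\sum_{|\alpha|\le l}\ell_P^{|\alpha|}\|D^\alpha h_P(t)\|_{\R^3},
\]
and $\frac3\tau-s-\frac32=-\kappa$. The atomic decomposition theorem \cite[Sect.~1.5]{Tri06} bounds $\|\sum h_P(t)|B^s_{\tau,\tau}\|^\tau$ by a multiple of $\sum\lambda_P(t)^\tau$. Now apply the triangle inequality in $L_{2/\tau}(0,T)$.
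\end{proof}

\section{Regularity results in weighted Sobolev spaces}\label{Sect-3}

\subsection{The fundamental problem}

The coefficients $a_{\alpha\beta}$ are real and smooth on $\overline D\times[0,T]$, with bounded derivatives of every order, and
\[
\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x,t)\,\xi^\alpha\xi^\beta\ge c|\xi|^{2m},\qquad\xi\in\R^3,
\]
for some $c>0$. Symmetry is not needed. We extend the coefficients to $t\in\R$ with the same properties.

Let $f\in L_2(\R,H^{-m}(D))$ vanish for $t<0$. By G\aa rding's inequality and Lions' theorem \cite{LM72}, there is a unique {\em generalized solution} $u\in L_2(J,\Ho^m(D))\cap H^1(J,H^{-m}(D))$ on $J=(-1,T+1)$ that vanishes for $t<0$. On $(0,T)$ it depends only on the restrictions of $f$ and $L$ to $(0,T)$.

\begin{proposition}\label{prop-energy}
There is $\varepsilon_0\in(0,1)$ such that for $0\le\varepsilon\le\varepsilon_0$
\[
\|\varrho_0^{-\varepsilon}u|L_2(J,\Ho^m(D))\|\lesssim\|\varrho_0^{-\varepsilon}f|L_2(J,H^{-m}(D))\| .
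\]
\end{proposition}

\begin{proof}
By Leibniz's rule and \eqref{hardy}, the operator $\varrho_0^{-\varepsilon}L\varrho_0^\varepsilon-L:\Ho^m\to H^{-m}$ has norm $O(\varepsilon)$. For small $\varepsilon$ the conjugated operator therefore satisfies G\aa rding's inequality. Let $\tilde u$ solve the conjugated problem with right-hand side $\varrho_0^{-\varepsilon}f$. By \eqref{hardy}, $\varrho_0^\varepsilon$ is a multiplier on $\Ho^m$ and on $H^{-m}$. Hence $\varrho_0^\varepsilon\tilde u=u$ by uniqueness.
\end{proof}

\subsection{Operator pencils}

Take a chart with $e=2$ and a point $p=(z,t)$ of the edge in space-time. Let $L_0(p)$ be the part of $(-1)^mL$ that contains $2m$ derivatives in $y$, with coefficients frozen at $(0,z,t)$. In polar coordinates $(r,\phi)$ for $y$, the {\em edge pencil} is defined by
\[
A(\lambda,p)U=r^{2m-\lambda}L_0(p)\big(r^\lambda U(\phi)\big),
\]
with Dirichlet conditions for $U$ at both ends of the angular interval. Its eigenvalues do not depend on the chart. They are isolated, each vertical strip contains finitely many, they depend continuously on the coefficients, and none lies on the line $\re\lambda=m-1$; see \cite{KMR01,MR10}.

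Let $\delta_+(p)$ be the largest number such that there is no eigenvalue with $m-1\le\re\lambda<m-1+\delta_+(p)$. We put
\[
\delta_+=\inf\{\delta_+(p):\ p\text{ on an edge},\ 0\le t\le T\}.
\]
It is known that $\delta_+\ge\frac12$, see \cite[Rem.~3.3]{DS19}; our proofs do not use this. For the Laplacian, $\delta_+(p)=\pi/\theta$, where $\theta$ is the opening angle at $p$.

We need Kondratiev's theorem in the plane angle, see \cite{Kon67} and \cite[Sect.~6.1]{KMR97}. Here the weight in $\calk^l_{2,b}(\KK)$ is $|y|$.

\begin{lemma}\label{lem-kon}
Let $l\in\N_0$ and $b_1\le b_2$, and suppose that $A(\lambda,p)$ has no eigenvalue with $b_1-1\le\re\lambda\le b_2-1$. If $w\in\calk^{l+2m}_{2,b_1}(\KK)$ satisfies the Dirichlet conditions and $L_0(p)w\in\calk^l_{2,b_2-2m}(\KK)$, then
\[
\|w|\calk^{l+2m}_{2,b_2}(\KK)\|\le C\,\|L_0(p)w|\calk^l_{2,b_2-2m}(\KK)\| .
\]
\end{lemma}

If $m\le b_1\le b_2<m+\delta_+$, one constant $C$ serves for all charts in (G2) and all $t\in[0,T]$. Indeed, the operators $L_0(p)$ form a relatively compact set of strongly elliptic operators. By continuity of the eigenvalues, the strip is free of eigenvalues for each operator in the closure, and the norm of the inverse depends continuously on the operator.

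Let $\HH_n$ be the space of homogeneous polynomials of degree $n$ in $y$. Those that satisfy the Dirichlet conditions on $\partial\KK$ form the space $\HH^0_n=(y_1y_2)^m\HH_{n-2m}$, which is trivial for $n<2m$. For $n\ge2m$, a comparison of dimensions shows that
\begin{equation}\label{poly}
L_0(p):\HH_n^0\to\HH_{n-2m}\quad\text{is injective if and only if it is surjective.}
\end{equation}
It is injective whenever $n$ is not an eigenvalue.

\subsection{Local regularity for polynomial data}

Fix $N\in\N$. For a boundary cube $Q$, let $\Pi(Q)$ be the space of polynomials in $(x,t)$ of degree at most $N$ in $x$ and at most $N$ in $t$. For an interior cube, let $\Pi(Q)$ be the larger space of polynomials in $x$ of degree at most $N$ whose coefficients are locally square integrable functions of $t$. For $I\in\mathcal I_Q$ we abbreviate
\[
[v,g]_{Q,I}=\sum_{|\alpha|\le m}\ell_Q^{|\alpha|}\|D^\alpha_xv\|_{(Q^*\cap D)\times3I}+\ell_Q^m\big\|g|L_2(3I,H^{-m}(Q^*\cap D))\big\| .
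\]

\begin{theorem}[Local weighted Sobolev regularity]\label{thm-local}
Let $m\le b<m+\delta_+$ and $l\in\N$. Let $Q$ be regular, $I\in\mathcal I_Q$ and $I_T=I\cap(0,T)$. Suppose that $v\in L_2(3I,H^m(Q^*\cap D))$ solves $\LL v=g\in\Pi(Q)$, and that $\chi v\in L_2(3I,\Ho^m(D))$ for all $\chi\in C_0^\infty(Q^*)$. Then there are functions $v_1,v_2$ on $2Q\times I_T$ with $v=v_1+v_2$ on $(2Q\cap D)\times I_T$ and
\[
\sum_{|\alpha|\le l}\Big(\ell_Q^{|\alpha|}\|D_x^\alpha v_1\|_{2Q\times I_T}+\ell_Q^b\|\varrho^{|\alpha|-b}D_x^\alpha v_2\|_{2Q\times I_T}\Big)\lesssim[v,g]_{Q,I}.
\]
Moreover, $v_2=0$ unless $Q^*$ meets $S$.
\end{theorem}

\begin{proof}
After a parabolic dilation and a normalization we have $\ell_Q=1$ and $[v,g]_{Q,I}\le1$. The derivatives of the coefficients remain bounded. By (G1) and the equivalence of norms on polynomials, all derivatives of $g$ are bounded in $L_2(Q^*\times3I)$; for an interior cube this refers to $x$-derivatives only.

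By (G2) and a partition of unity it suffices to work in one chart. Below, ``locally'' means on a slightly smaller cylinder, with a uniform bound. For given $l$ and $b$ we shrink the cylinder only finitely often.

\underline{\em Step 1: Tangential derivatives.} Extend $L$ to a strongly elliptic operator on the model domain. For large $c_1$, the operator $\LL+c_1$ is an isomorphism
\begin{equation}\label{iso}
H^\nu(\R,\Ho^m)\cap H^{\nu+1}(\R,H^{-m})\longrightarrow H^\nu(\R,H^{-m}),\qquad\nu\ge0 .
\end{equation}
For $\nu=0$ this is Lions' theorem. For $\nu\in\N$ it follows by taking difference quotients in $t$, and for the remaining $\nu$ by interpolation. Since
\[
\|w|H^{m-1}\|\lesssim\|w|\Ho^m\|^{1-\frac1{2m}}\|w|H^{-m}\|^{\frac1{2m}},
\]
the space on the left of \eqref{iso} embeds into $H^{\nu+\frac1{2m}}(\R,\Ho^{m-1})$.

Let $\chi,\chi'$ be space-time cut-off functions with $\chi'=1$ near $\supp\chi$. Then
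\begin{equation}\label{cut}
(\LL+c_1)(\chi v)=\chi g+M(\chi'v),
\end{equation}
where $M$ is a spatial differential operator of order at most $2m-1$. So $M$ maps $\Ho^{m-1}$ into $H^{-m}$, and $\chi v$ belongs to the space on the left of \eqref{iso} with $\nu=0$.

If $Q$ is a boundary cube, then $g$ is smooth in $t$. In that case $\chi'v\in H^\nu(\R,\Ho^{m-1})$ implies $\chi v\in H^\nu(\R,\Ho^m)\cap H^{\nu+\frac1{2m}}(\R,\Ho^{m-1})$, and by iteration $\chi v\in H^\nu(\R,\Ho^m)$ for every $\nu$.

Next take difference quotients of \eqref{cut} in $z$. A $z$-derivative maps $\Ho^m$ into $\Ho^{m-1}$, so \eqref{iso} and induction show that all
\[
v_{ij}:=\partial_z^i\partial_t^jv
\]
are locally in $L_2(H^m)$ and satisfy the Dirichlet conditions. For an interior cube we use only $\nu=0$ and $j=0$. This settles the case $e=0$.

\underline{\em Step 2: Faces.} Differentiation of the equation gives
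\begin{equation}\label{diff}
(-1)^mLv_{ij}=\partial_z^i\partial_t^jg-v_{i,j+1}+\sum_{|i'|+j'<|i|+j}L_{ij}^{i'j'}v_{i'j'},
\end{equation}
with operators $L^{i'j'}_{ij}$ of order at most $2m$ and smooth coefficients. Let $e=1$, and suppose that all $v_{ij}$ are locally in $L_2(H^n)$. Local elliptic estimates \cite{ADN59} and induction on $|i|+j$ show that they are locally in $L_2(H^{n+2m})$. Hence $v$ is locally in $L_2(H^l)$.

\underline{\em Step 3: The polynomial part at an edge.} Let $e=2$. From now on $t\in I_T$. Denote by $\mathcal T_c$ the class of functions $w$ for which all $|y|^{|\alpha|-c}D_y^\alpha\partial_z^i\partial_t^jw$ are locally in $L_2$.

For $2m\le n\le b-1$, the map \eqref{poly} is bijective, and its inverse is smooth in $p$ with uniform bounds. Suppose that a smooth function has the leading Taylor term $q(\cdot,p)\in\HH_{n-2m}$ at $y=0$, and let $P_n=L_0(p)^{-1}q\in\HH^0_n$. Then $\LL P_n-q=O(|y|^{n-2m+1})$. Starting from $g$, we apply this for $n=2m,\dots,\lfloor b\rfloor-1$. We obtain a smooth function $P=\sum P_n$ that satisfies the Dirichlet conditions, such that
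\[
\tilde g:=g-\LL P=O\big(|y|^{(\lfloor b\rfloor-2m)_+}\big).
\]
Since $\tilde g$ is smooth and $\lfloor b\rfloor+1>b$, it follows that $\tilde g\in\mathcal T_{b-2m}$.

Put $\tilde v=v-P$. By Step 1 and Hardy's inequality, all $|y|^{-m}\tilde v_{ij}$ are locally in $L_2$. Elliptic estimates on balls of radius $\sim|y|$ show that, locally,
\[
\|w|\calk^{n+2m}_{2,m}\|\lesssim\|Lw|\calk^n_{2,-m}\|+\|w|\calk^0_{2,m}\|
\]
for functions with zero Dirichlet data. We apply this to \eqref{diff} for $\tilde v$ and $\tilde g$. The double induction of Step 2 then gives $\tilde v\in\mathcal T_m$.

\underline{\em Step 4: Raising the weight.} Suppose that $\tilde v\in\mathcal T_{b_1}$ with $m\le b_1<b$, and put $b_2=\min(b_1+1,b)$. Every term of $\LL-L_0(p)$ either has fewer than $2m$ derivatives in $y$ or has a coefficient that vanishes at $y=0$. So $\LL-L_0(p)$ maps $\mathcal T_{b_1}$ into $\mathcal T_{b_1+1-2m}$. The same holds for $[\LL,\chi]$, where $\chi$ is a spatial cut-off function. Therefore
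\[
L_0(p)(\chi\tilde v)\in\mathcal T_{b_2-2m}.
\]
Differentiate this relation with respect to $p$, apply Lemma \ref{lem-kon} for almost every $p$, and integrate. By induction on the number of $p$-derivatives we get $\chi\tilde v\in\mathcal T_{b_2}$. After finitely many steps, $\tilde v\in\mathcal T_b$.

\underline{\em Step 5: Extension.} For $e=0$ we take $v_1=v$, and for $e=1$ we take a reflection of $v$ of order $l$ across the face. In both cases $v_2=0$. For $e=2$ we take $v_1=P$. We obtain $v_2$ by extending $\tilde v$ in the variable $\phi$ to the whole circle, again by reflections of order $l$ and a cut-off. This operation commutes with $r\partial_r$ and $\partial_z$, so it is bounded in the weighted norms.
\end{proof}

\section{Parabolic Besov regularity on polyhedral domains}\label{Sect-4}

\subsection{A shift theorem}

For a regular cube $Q$ we measure the distance of the data from $\Pi(Q)$ by
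\[
\osc(f,Q)=\ell_Q^m\Big(\sum_{I\in\mathcal I_Q}\ \inf_{g\in\Pi(Q)}\big\|f-g|L_2(3I,H^{-m}(Q^*\cap D))\big\|^2\Big)^{1/2}.
\]
Regularity of $f$ in time enters this quantity only for boundary cubes.

\begin{theorem}[Parabolic Besov regularity I]\label{thm-shift}
Let the parameters be as in \eqref{param}, let $0\le\varepsilon\le\varepsilon_0$, and suppose that
\[
\kappa<m+\varepsilon,\qquad\eta<3(m+\delta_+-\kappa).
\]
Then the generalized solution of \eqref{parab} satisfies
\[
\|\varphi u|\mathcal B\|\lesssim\|\varrho_0^{-\varepsilon}f|L_2(J,H^{-m}(D))\|+\Big(\sum_{Q\ \mathrm{regular}}\big(\ell_Q^{-\kappa}\osc(f,Q)\big)^\tau\Big)^{1/\tau}.
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $R$ and assume that it is finite.

\underline{\em Step 1: Local solutions.} For regular $Q$ and $I\in\mathcal I_Q$, choose $g_{Q,I}\in\Pi(Q)$ that attains the infimum in $\osc(f,Q)$. Let $w\in L_2(3I,\Ho^m(Q^*\cap D))$ solve $\LL w=f-g_{Q,I}$ with zero initial value, and put $u_{Q,I}=u-w$. For exceptional $Q$ put $u_{Q,I}=g_{Q,I}=0$. In both cases $\LL u_{Q,I}=g_{Q,I}$, and $u_{Q,I}$ satisfies the Dirichlet conditions on $Q^*\cap\partial D$. Let
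\[
e_Q^2=\sum_{I\in\mathcal I_Q}[u-u_{Q,I},f-g_{Q,I}]^2_{Q,I}.
\]
For large $j_0$ the operator $(-1)^mL$ is coercive on $\Ho^m(Q^*\cap D)$. The energy estimate and Friedrichs' inequality therefore give $e_Q\lesssim\osc(f,Q)$ for regular $Q$.

If $Q$ is exceptional, then $\varrho_0\lesssim\ell_Q$ on $Q^*$. By \eqref{hardy}, for $|\alpha|\le m$,
\begin{align*}
\ell_Q^{|\alpha|}\|D^\alpha u(t)\|_{Q^*\cap D}&\lesssim\ell_Q^{m+\varepsilon}\|\varrho_0^{-\varepsilon}u(t)|\Ho^m(D)\|,\\
\|f(t)|H^{-m}(Q^*\cap D)\|&\lesssim\ell_Q^\varepsilon\|\varrho_0^{-\varepsilon}f(t)|H^{-m}(D)\| .
\end{align*}
Proposition \ref{prop-energy} then yields $e_Q\lesssim\ell_Q^{m+\varepsilon}R$. There are boundedly many exceptional cubes on each level, and $\kappa<m+\varepsilon$. Hence
\begin{equation}\label{sum-e}
\sum_{j\ge j_0}\sum_{Q\in\mathcal Q_j}\big(\ell_Q^{-\kappa}e_Q\big)^\tau\lesssim R^\tau .
\end{equation}

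\underline{\em Step 2: Telescoping.} On each level take a smooth partition of unity $\{\chi_Q\}$ with $\supp\chi_Q\subset2Q$ and $|D^\alpha\chi_Q|\lesssim\ell_Q^{-|\alpha|}$. Put $u_Q(t)=u_{Q,I}(t)$ for $t\in I\in\mathcal I_Q$, and
\[
U_j=\varphi\sum_{Q\in\mathcal Q_j}\chi_Qu_Q .
\]
Then $U_{j_0}=0$. By \eqref{sum-e} and $\tau<2$, we have $\|\varphi u-U_j\|_{D_T}^2\lesssim\sum_{Q\in\mathcal Q_j}e_Q^2\to0$. Moreover, on $D_T$,
\[
U_j-U_{j-1}=\sum_{Q\in\mathcal Q_j}X_Q,\qquad X_Q=\varphi\chi_Q\sum_{Q'}\chi_{Q'}(u_Q-u_{Q'}),
\]
where $Q'$ runs through the boundedly many cubes of $\mathcal Q_{j-1}$ with $2Q\cap2Q'\neq\emptyset$.

If $Q$ is exceptional, then so is each $Q'$ by \eqref{nested}, and $X_Q=0$. Now let $Q$ be regular, $I\in\mathcal I_Q$, and $I\subset I'\in\mathcal I_{Q'}$. Then $Q^*\times3I\subset Q'^*\times3I'$. If $Q$ is a boundary cube, then $Q'$ is a boundary cube or exceptional. So in all cases
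\[
\LL(u_{Q,I}-u_{Q',I'})=g_{Q,I}-g_{Q',I'}\in\Pi(Q).
\]

Choose $b\ge m$ with $\kappa+\frac\eta3<b<m+\delta_+$, and $l$ as in Lemma \ref{lem-atom}. We apply Theorem \ref{thm-local} to these differences, multiply by $\varphi\chi_Q\chi_{Q'}$, and sum the squares over $I$. This gives $X_Q=X_Q^1+X_Q^2$ on $D_T$, with both parts supported in $2Q\times(0,T)$ and
\begin{equation}\label{block}
|X^1_Q|_Q+\ell_Q^b\sum_{|\alpha|\le l}\|\varrho^{|\alpha|-b}D^\alpha X_Q^2\|_{\R^3\times(0,T)}\lesssim E_Q:=e_Q+\sum_{Q'}e_{Q'} .
\end{equation}
Here $X_Q^2=0$ unless $Q^*$ meets $S$. The numbers $E_Q$ also satisfy \eqref{sum-e}.

\underline{\em Step 3: Summation.} By Lemma \ref{lem-atom}, $\|\sum X_Q^1|\mathcal B\|^\tau\lesssim\sum(\ell_Q^{-\kappa}E_Q)^\tau$.

For the second parts, let $\{\zeta_P\}$ be a partition of unity for a Whitney decomposition of $\R^3\setminus S$ into dyadic cubes. We may assume that $\supp\zeta_P\subset2P$ and $\dist(\cdot,S)\sim\ell_P$ on $2P$. If $\zeta_PX_Q^2\ne0$, then $\ell_P=2^{-i}\ell_Q$ with $i\ge-C$. Since $S$ is a finite union of smooth arcs, there are $\lesssim2^i$ such cubes $P$ for given $Q$ and $i$. By \eqref{block},
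\[
\Big(\sum_{\ell_P=2^{-i}\ell_Q}|\zeta_PX_Q^2|_P^2\Big)^{1/2}\lesssim2^{-ib}E_Q .
\]
Fix $\epsilon>0$ with $\kappa+\frac\eta3+\epsilon<b$. H\"older's inequality and $\frac1\tau-\frac12=\frac\eta3$ give
\begin{equation}\label{whit}
\sum_P\Big(\ell_P^{-\kappa}\Big(\frac{\ell_Q}{\ell_P}\Big)^\epsilon|\zeta_PX_Q^2|_P\Big)^\tau
\lesssim\sum_{i\ge-C}\big(2^{i(\kappa+\eta/3+\epsilon-b)}\ell_Q^{-\kappa}E_Q\big)^\tau\lesssim\big(\ell_Q^{-\kappa}E_Q\big)^\tau .
\end{equation}
For fixed $P$, only boundedly many $Q$ on each level contribute to $h_P=\zeta_P\sum_QX_Q^2$. By H\"older's inequality if $\tau>1$, and trivially if $\tau\le1$,
\[
|h_P|_P^\tau\lesssim\sum_Q\big((\ell_Q/\ell_P)^\epsilon|\zeta_PX_Q^2|_P\big)^\tau .
\]
Now Lemma \ref{lem-atom} and \eqref{whit} yield $\|\sum X_Q^2|\mathcal B\|^\tau\lesssim\sum(\ell_Q^{-\kappa}E_Q)^\tau$.

These estimates hold for the sums over any finite set of levels. So $(U_j)$ is a Cauchy sequence in $\mathcal B$ with $\|U_j|\mathcal B\|\lesssim R$. Its limit is $\varphi u$, because $\mathcal B\hookrightarrow L_2(D_T)$.
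\end{proof}

\subsection{Right-hand sides in weighted Sobolev spaces}

For $\gamma\in\N$ with $\gamma\ge2m$, $a\ge-m$ and $\sigma\ge0$ we consider the data space
\[
\mathcal F=H^\sigma_+\big((0,T),\W^{\gamma-2m}_a(D)\big)
\]
and the four numbers
\begin{equation}\label{etas}
\begin{aligned}
\eta_1&=\gamma-\kappa,&\qquad\eta_2&=3(a+2m-\kappa),\\
\eta_3&=\tfrac32\big(2m(1+\sigma)+\tfrac12-\kappa\big),&\eta_4&=3(m+\delta_+-\kappa).
\end{aligned}
\end{equation}

\begin{theorem}[Parabolic Besov regularity II]\label{thm-main}
Let $0\le\kappa\le m$ and $0<\eta<\min(\eta_1,\eta_2,\eta_3,\eta_4)$, and put $\frac1\tau=\frac\eta3+\frac12$. Then for every $\varphi\in C_0^\infty(\R^3)$ and every $f\in\mathcal F$, the generalized solution of \eqref{parab} satisfies
\[
\big\|\varphi u|L_2\big((0,T),B^{\kappa+\eta}_{\tau,\tau}(D)\big)\big\|\lesssim\|f|\mathcal F\| .
\]
\end{theorem}

\begin{proof}
Put $k=\gamma-2m$ and $\mu=2m(1+\sigma)$. We may assume $a\le k$: if $a>k$, then replacing $a$ by $k$ does not change $\mathcal F$, and it gives $\eta_2=3\eta_1$. Extend $f$ to $t\in\R$ with $f=0$ for $t<0$, and normalize the extension to have norm $1$ in $H^\sigma(\R,\W^k_a)$.

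We apply Theorem \ref{thm-shift} with $N>\max(k,\sigma)$ and $\varepsilon=\min(\varepsilon_0,a+m)$. If $\varepsilon=0$, then $\eta_2>0$ forces $\kappa<m$. So $\kappa<m+\varepsilon$ in all cases. By \eqref{hardy},
\[
\|\varrho_0^{-\varepsilon}f(t)|H^{-m}\|\lesssim\|\varrho^{m-\varepsilon}f(t)\|_D\le\|f(t)|\W^k_a\| .
\]
It remains to sum the oscillations. Consider the regular cubes with $\ell_Q=\ell$ and $r/2<r_Q\le r$, where $r$ is dyadic and $\ell\lesssim r\le1$. Call such a cube {\em close} if $r_Q\le2\operatorname{diam}U_Q$. Then $r\sim\ell$ for close cubes, and $\varrho\sim r$ on $U_Q$ for the other cubes.

\underline{\em Step 1: Approximation in space.} We show that
\begin{equation}\label{osc-split}
\osc(f,Q)\lesssim\ell^\gamma r^{a-k}\,\|f|L_2(\R,\W^k_a(U_Q))\|+\ell^{2m}T_Q,
\end{equation}
where the norm on $U_Q$ uses the same weight $\varrho$, and $T_Q$ is specified below.

If $a<0$ and $Q$ is close, take $g=0$ and $T_Q=0$. Then \eqref{osc-split} follows from
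\[
\ell^m\|f(t)|H^{-m}(Q^*\cap D)\|\lesssim\ell^m\|\varrho^mf(t)\|_{U_Q}\lesssim\ell^{2m+a}\|\varrho^{-a}f(t)\|_{U_Q}.
\]
In the other cases we use $\|\cdot|H^{-m}(Q^*\cap D)\|\lesssim\ell^m\|\cdot\|_{Q^*\cap D}$. If $k=0$, then $g=0$ and $T_Q=0$ again suffice.

Let $k\ge1$. Denote by $\pi_x$ and $\pi_t$ the orthogonal projections onto polynomials of degree at most $N$ in $L_2(Q^*\cap D)$ and in $L_2(3I)$, respectively. By \eqref{poincare},
\[
\|f(t)-\pi_xf(t)\|_{Q^*\cap D}\lesssim\ell^kr^{a-k}\|\varrho^{k-a}\nabla^kf(t)\|_{U_Q}.
\]
For close cubes we have used $\varrho^k\lesssim\ell^a\varrho^{k-a}$, which holds as $a\ge0$. For an interior cube take $g=\pi_xf$ and $T_Q=0$. For a boundary cube take $g=\pi_x\pi_tf$. Then \eqref{osc-split} holds with
\[
T_Q^2=\sum_{I\in\mathcal I_Q}\|f-\pi_tf\|^2_{(Q^*\cap D)\times3I}.
\]

\underline{\em Step 2: Approximation in time.} Let $\Sigma$ be the union of the sets $Q^*\cap D$ for which $T_Q$ was not set equal to zero. Since $|I|=\ell^{2m}$, Poincar\'e's inequality in $t$ and interpolation give
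\[
\sum_QT_Q^2\lesssim\ell^{4m\sigma}\|f|H^\sigma(\R,L_2(\Sigma))\|^2 .
\]
We claim that
\begin{equation}\label{strip}
\|h\|_\Sigma\lesssim(\ell/r)^{1/2}\,r^{\min(a,0)}\,\|h|\W^1_a(D)\| .
\end{equation}
This is obvious if $r\sim\ell$, because close cubes contribute to $\Sigma$ only if $a\ge0$. If $r\gg\ell$, cover $\Sigma$ with bounded overlap by half-space charts of size $\sim r$ on which $\varrho\sim r$. The set $\Sigma$ lies within distance $\lesssim\ell$ of the face. Integration in the normal direction therefore gives
\[
\|h\|_\Sigma^2\lesssim\frac\ell r\int_{\{\varrho\sim r\}}\big(|h|^2+r^2|\nabla h|^2\big)\,\ud x,
\]
and \eqref{strip} follows. Hence $(\sum_QT_Q^2)^{1/2}\lesssim\ell^{2m\sigma+1/2}r^{\min(a,0)-1/2}$.

\underline{\em Step 3: Summation.} The sets $U_Q$ on one level have bounded overlap. By H\"older's inequality and (G3), the cubes with given $\ell$ and $r$ satisfy
\begin{align*}
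\Big(\sum_Q\big(\ell^{-\kappa}\osc(f,Q)\big)^\tau\Big)^{1/\tau}
&\lesssim\ell^{-\kappa}(r^2\ell^{-3})^{\eta/3}\ell^\gamma r^{a-k}+\ell^{-\kappa}(r\ell^{-2})^{\eta/3}\ell^{\mu+\frac12}r^{\min(a,0)-\frac12}\\
&=\Big(\frac\ell r\Big)^{\eta_1-\eta}r^{(\eta_2-\eta)/3}+\Big(\frac\ell r\Big)^{2(\eta_3-\eta)/3}r^{\mu+\min(a,0)-\kappa-\eta/3}.
\end{align*}
The first three exponents are positive by assumption. If $a\le0$, the last one is at least $(\eta_2-\eta)/3$. If $a>0$, it is positive because
\[
2\big(\kappa+\tfrac\eta3\big)=\kappa+\big(\kappa+\tfrac{2\eta}3\big)<m+\mu+\tfrac12<2\mu .
\]
So the $\tau$-th powers can be summed over all dyadic $\ell\lesssim r\le1$.
\end{proof}

\begin{remark}\label{rem-compare}
For $\kappa=0$ we obtain \eqref{new}. The data in \cite[Thms.~4.5, 4.9]{DS19} belong to $L_2((0,T),\calk^{\gamma-2m}_{2,a})$ with $a\ge-m$. This property alone, that is, $\sigma=0$, gives
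\[
\eta<\min\big\{\gamma,\ 3(a+2m),\ 3m+\tfrac34\big\},
\]
since $\delta_+\ge\frac12$. This range contains \eqref{old}.

The cited theorems are formulated for $B^\eta_{\tau,\infty}$ with $\frac12<\frac1\tau<\frac\eta3+\frac12$. For $\frac1\tau$ near the upper end of this interval, their conclusion follows from ours with a small $\kappa>0$. Some such restriction on $\tau$, which is present in the embedding of \cite{Han15}, is needed. For the heat equation and an edge with angle $\theta>\pi$, Step 3 in the proof of Theorem \ref{thm-sharp} excludes smoothness above $\frac\pi\theta+\frac2\tau$.
\end{remark}

\begin{example}[Heat equation]
Let $m=1$ and $L=\Delta$. Let $D$ be a polyhedron with largest dihedral angle $\theta$, and let $f$ take values in $H^k(D)$ with $k$ large. For $\kappa=0$ the bound is
\[
\eta<\min\Big\{\frac{15}4+3\sigma,\ 3+\frac{3\pi}\theta\Big\}.
\]
If $f$ is merely square integrable in time, this equals $\frac{15}4$ for every polyhedron. If $f$ is smooth but satisfies no compatibility condition, every $\sigma<\frac12$ is admissible, and we get $\eta<\min\{\frac{21}4,3+\frac{3\pi}\theta\}$. For large $\sigma$ the bound is $5$ on an L-shaped prism and $9$ on a cube. In particular, it exceeds the values $\frac92$ for general and $6$ for convex domains that are discussed in \cite[Rem.~4.7, Ex.~4.8]{DS19}.
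\end{example}

\section{Sharpness}\label{Sect-5}

\begin{theorem}[Necessity of the bounds]\label{thm-sharp}
Let $\eta>0$ and $\kappa\ge0$. Suppose that $\varphi u\in\mathcal B$ for all $f\in\mathcal F$ and all $\varphi\in C_0^\infty(\R^3)$. Then
\[
\eta<\eta_1,\qquad\eta<\eta_2,\qquad\eta<\eta_3,\qquad\eta\le\eta_4 .
\]
If on each edge the eigenvalues of $A(\lambda,p)$ do not depend on $p$, then $\eta<\eta_4$.
\end{theorem}

\begin{proof}
Put $k=\gamma-2m$. In each step we take $\varphi=1$ on the region under consideration.

\underline{\em Step 1: The bounds $\eta_1$ and $\eta_2$.} Fix $(c_j)\in\ell_2\setminus\ell_\tau$ and $0\neq\zeta\in C_0^\infty(0,T)$. We take $u=\zeta(t)h(x)$ and $f=\LL u$, where $h$ is a series of wavelets supported in $D$. All extensions of $h$ have the same coefficients with respect to these wavelets, so \eqref{wavelet} gives a lower bound for $\|h|B^s_{\tau,\tau}(D)\|$.

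For large $j$, let $\Lambda_j$ index $\sim2^{3j}$ wavelets of level $j$ supported in a fixed compact ball in $D$, and put
\[
h=\sum_jc_j2^{-j(\gamma+3/2)}\sum_{i\in\Lambda_j}\psi_{j,i}.
\]
Then $h\in H^\gamma$, so $f\in\mathcal F$. By \eqref{wavelet}, $\sum|c_j|^\tau2^{j\tau(\eta-\eta_1)}<\infty$. Hence $\eta<\eta_1$.

Next let $\Lambda_j$ index $\sim2^j$ wavelets supported in $D$ at distance $\sim2^{-j}$ from a fixed compact piece of an edge, and put
\[
h=\sum_jc_j2^{-j(a+2m+1/2)}\sum_{i\in\Lambda_j}\psi_{j,i}.
\]
The supports have bounded overlap, so $h\in\calk^\gamma_{2,a+2m}\cap\Ho^m$ and $f\in\mathcal F$. Now \eqref{wavelet} gives $\sum|c_j|^\tau2^{j\tau(\eta-\eta_2)/3}<\infty$. Hence $\eta<\eta_2$.

\underline{\em Step 2: The bound $\eta_3$.} Put $\mu=2m(1+\sigma)$ and $\nu=\kappa+\frac{2\eta}3$. Assume that $\eta\ge\eta_3$, that is, $\nu\ge\mu+\frac12$.

In a chart at a face point choose a box $(0,1)\times Z$, whose side $y=0$ lies on the face, and a compact interval $I_0\subset(0,T)$. Let $F\in C_0^\infty((\R^3\setminus S)\times(0,T))$ be equal to $1$ on $(0,1)\times Z\times I_0$. For small $\ell>0$ put
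\[
\omega=\ell^{-2m},\qquad f_\ell=\omega^{-\sigma}e^{i\omega t}F .
\]
The functions $f_\ell$ are bounded in the Hilbert space $\mathcal F$ and tend weakly to zero as $\ell\to0$. Let $u_\ell$ be the corresponding solutions. Then $W=i\omega^{1+\sigma}e^{-i\omega t}u_\ell$ solves $(\LL+i\omega)W=i\omega F$. We claim that
\begin{equation}\label{layer}
\|W-F\|_{D_T}\lesssim\ell^{1/2}.
\end{equation}

To see this, let $\zeta_\ell$ vanish near $\partial D$ and equal $1$ at distance at least $\ell$ from $\partial D$, with $|D^\alpha\zeta_\ell|\lesssim\ell^{-|\alpha|}$. Then $Y=W-\zeta_\ell F$ solves
\[
(\LL+i\omega)Y=G:=i\omega(1-\zeta_\ell)F-\LL(\zeta_\ell F),\qquad\|G|H^1((0,T),L_2(D))\|\lesssim\omega\ell^{1/2},
\]
and $G$ vanishes near $t=0$. The term $i\omega$ does not affect the energy estimate. Applying that estimate to $Y$ and to its difference quotients in $t$, we get
\[
\Gamma:=\|G\|_{D_T}+\|Y\|_{D_T}+\|\partial_tY\|_{D_T}\lesssim\omega\ell^{1/2}.
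\]
Now test the equation with $Y$. The real part and G\aa rding's inequality give $\|Y|L_2(\Ho^m)\|^2\lesssim\Gamma\|Y\|_{D_T}$. The imaginary part then gives $\omega\|Y\|_{D_T}^2\lesssim\Gamma\|Y\|_{D_T}$. This proves \eqref{layer}.

By \eqref{layer} and Chebyshev's inequality, there is a subset of $Z\times I_0$ of at least half the measure on which $w=W(\cdot,z,t)-1$ satisfies $\|w\|_{(0,1)}\lesssim\ell^{1/2}$. On the other hand $w(0)=-1$. The interpolation inequality
\[
|w(0)|\lesssim\|w\|_{(0,1)}^{1-\frac1{2\nu}}\,\|w|H^\nu(0,1)\|^{\frac1{2\nu}}
\]
shows that $\|w|H^\nu(0,1)\|\gtrsim\ell^{1/2-\nu}$. For small $\ell$ the same lower bound holds for $W(\cdot,z,t)$. Since $\omega^{-1-\sigma}=\ell^\mu$, the embedding in \eqref{slice} yields
\begin{equation}\label{lower}
\|u_\ell|\mathcal Y\|^\tau:=\int_{Z\times I_0}\|u_\ell(\cdot,z,t)|B^s_{\tau,\tau}(0,1)\|^\tau\,\ud z\,\ud t\gtrsim\ell^{\tau(\mu+1/2-\nu)}\ge1 .
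\end{equation}

On $B^s_{\tau,\tau}(0,1)$ we use the equivalent quasi-norm \cite{DSh93} given, for an integer $l>s$, by
\[
\int_0^1|w|^\tau\ud y+\iint_{0<y<y+lh<1}|\Delta^l_hw(y)|^\tau\,\frac{\ud y\,\ud h}{h^{1+s\tau}} .
\]
Then $\|u|\mathcal Y\|$ is the $L_\tau$-quasi-norm of a linear expression in the values of $u$. By our hypothesis and \eqref{slice}, it is finite for all $f\in\mathcal F$. The closed graph theorem gives $\|u|\mathcal Y\|\lesssim\|f|\mathcal F\|$.

By \eqref{layer}, $u_\ell\to0$ almost everywhere along a sequence $\ell\to0$. Along this sequence, the Brezis--Lieb lemma \cite{BL83} gives
\[
\|v+u_\ell|\mathcal Y\|^\tau-\|u_\ell|\mathcal Y\|^\tau\longrightarrow\|v|\mathcal Y\|^\tau
\]
for each fixed $v\in\mathcal Y$. Using this, \eqref{lower} and the weak convergence of $f_\ell$, we can choose $\ell_1,\ell_2,\dots$ successively so that for all $n$
\[
\Big\|\sum_{i\le n}u_{\ell_i}\Big|\mathcal Y\Big\|^\tau\gtrsim n,\qquad\Big\|\sum_{i\le n}f_{\ell_i}\Big|\mathcal F\Big\|^2\lesssim n .
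\]
Thus $n^{1/\tau}\lesssim n^{1/2}$, which is impossible for $\tau<2$.

\underline{\em Step 3: The bound $\eta_4$.} Now put $\nu=\kappa+\frac\eta3$. By \eqref{slice}, almost all slices $u(\cdot,p)$ in an edge chart belong to $H^\nu$ near $y=0$. Assume that $\eta>\eta_4$, or that $\eta=\eta_4$ and the eigenvalues are constant. Then there are a point $p_0=(z_0,t_0)$ with $0<t_0<T$ and an eigenvalue $\lambda_0$ of $A(\cdot,p_0)$ with
\[
m-1<\re\lambda_0\le\nu-1,
\]
where the last inequality is strict in the first case. We construct a solution whose slices are not in $H^\nu$ for all $p$ near $p_0$.

Let $j_1=k+m$. Choose a circle $\mathcal C\subset\{\re\lambda>m-1\}$ around $\lambda_0$ of radius $\epsilon<\frac14$. We require that it encloses no other eigenvalue of $A(\cdot,p_0)$ and that $\mathcal C+j$ contains no eigenvalue for $0\le j\le j_1$. The latter remains true for $p$ near $p_0$. In the first case we take $\epsilon$ so small that $\nu':=\re\lambda_0+1+\epsilon\le\nu$. In the second case we put $\nu'=\nu$. Either way, for $p$ near $p_0$, all eigenvalues inside $\mathcal C$ satisfy $\re\lambda\le\nu'-1$.

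Let $U$ be an eigenfunction for $\lambda_0$. We define $\Psi(\lambda)$ as follows.
\begin{itemize}
\item[(a)] If $r^{\lambda_0}U$ is not a polynomial, put $\Psi(\lambda)=A(\lambda,p_0)U/(\lambda-\lambda_0)$ and $q=0$. Then $\Psi$ is entire.
\item[(b)] Otherwise $\lambda_0=n\ge2m$ is an integer. By \eqref{poly} there is $q\in\HH_{n-2m}$ outside $L_0(p_0)\HH_n^0$. Put $\Psi(\lambda)=q(\cos\phi,\sin\phi)/(\lambda-n)$.
\end{itemize}
Consider
\[
w_p(y)=\frac1{2\pi i}\oint_{\mathcal C}r^\lambda A(\lambda,p)^{-1}\Psi(\lambda)\,\ud\lambda .
\]
This is a finite sum of terms $r^\lambda(\log r)^jU_{\lambda j}(\phi)$ with $\re\lambda\le\nu'-1$. It satisfies the Dirichlet conditions and $L_0(p)w_p=q$.

The function $w_{p_0}$ is not a polynomial. In case (a) it equals $r^{\lambda_0}U$. In case (b) only the exponent $n$ occurs, so a polynomial $w_{p_0}$ would lie in $\HH^0_n$, contrary to the choice of $q$. Fix an integer $l\ge\nu$, and let $\mathbb P_l$ denote the polynomials in $y$ of degree at most $l$. By continuity, $w_p\notin\mathbb P_l$ for all $p$ near $p_0$.

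Taylor expansion of the coefficients in $y$ gives, for smooth $\Phi(\phi,p)$,
\[
\LL(r^\lambda\Phi)=\sum_{i=0}^{j_1}r^{\lambda+i-2m}A_i(\lambda)\Phi+O\big(r^{\re\lambda+j_1+1-2m}\big).
\]
Here $A_0(\lambda)=A(\lambda,p)$, and the $A_i(\lambda)$ are differential operators in $(\phi,p)$. The remainder keeps its order under $p$-derivatives and loses one power of $r$ with each $y$-derivative.

Let $\zeta(p)$ be a cut-off function with small support and $\zeta=1$ near $p_0$. For $\lambda\in\mathcal C$ and $1\le j\le j_1$ define
\[
\Phi_0=\zeta A(\lambda,p)^{-1}\Psi(\lambda),\qquad\Phi_j=-A(\lambda+j,p)^{-1}\sum_{i=1}^jA_i(\lambda+j-i)\Phi_{j-i}.
\]
With a cut-off function $\chi(y)$ that equals $1$ near $0$, put
\[
u=\frac{\chi}{2\pi i}\oint_{\mathcal C}\sum_{j=0}^{j_1}r^{\lambda+j}\Phi_j\,\ud\lambda .
\]
Then $u\in C_0^\infty((0,T),\Ho^m(D))$. By construction, near $y=0$ the function $\LL u$ equals $\zeta(p)q(y)$ plus a remainder. By the choice of $j_1$, this remainder and all its $p$-derivatives have bounded $y$-derivatives up to order $k$. Therefore
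\[
f=\LL u\in C_0^\infty((0,T),H^k(D))\subset\mathcal F .
\]

Let $E(w,\rho)$ denote the distance from $w$ to $\mathbb P_l$ in $L_2(\KK\cap\{|y|<\rho\})$. If $w\in H^{\nu'}$ near $0$, then $E(w,\rho)=o(\rho^{\nu'})$ as $\rho\to0$. This follows from the Bramble--Hilbert lemma \cite{DSc80} and the absolute continuity of the integral defining the seminorm.

For $p$ near $p_0$ we have $u(\cdot,p)=w_p+O(r^{\re\lambda_0+1-\epsilon})$, and the error term contributes $o(\rho^{\nu'})$. Moreover, $\rho^{-\nu'}E(w_p,\rho)$ is the norm of $\rho^{1-\nu'}w_p(\rho\,\cdot)$ in the quotient space $L_2(\KK\cap\{|y|<1\})/\mathbb P_l$. This element has the form
\[
\sum\rho^{\lambda+1-\nu'}(\log\rho)^j\,C_{\lambda j},\qquad\re(\lambda+1-\nu')\le0 ,
\]
and not all $C_{\lambda j}$ vanish, since $w_p\notin\mathbb P_l$. Such a sum does not tend to zero as $\rho\to0$. Hence $u(\cdot,p)\notin H^{\nu'}$ for all $p$ near $p_0$. As $\nu'\le\nu$, this is a contradiction.
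\end{proof}

\begin{remark}
For $0\le\kappa\le m$, Theorems \ref{thm-main} and \ref{thm-sharp} identify $\min(\eta_1,\eta_2,\eta_3,\eta_4)$ as the supremum of the admissible $\eta$, whenever this minimum is positive. The only value left undecided is $\eta=\eta_4<\min(\eta_1,\eta_2,\eta_3)$ when the edge eigenvalues vary. The sufficiency statement does not cover $\kappa>m$, where the vertex exponents have to be taken into account.
\end{remark}

\section{Relations to adaptive algorithms}\label{Sect-6}

Let $\sigma_N(w;H^\kappa(D))$ be the error of the best approximation of $w$ in $H^\kappa(D)$ by $N$ wavelets. By \eqref{wavelet} and the usual thresholding argument \cite{DV98}, it is $\lesssim N^{-\eta/3}\|w|B^{\kappa+\eta}_{\tau,\tau}(D)\|$. Theorem \ref{thm-main} therefore gives
\[
\Big(\int_0^T\sigma_N\big(\varphi u(t);H^\kappa(D)\big)^2\ud t\Big)^{1/2}\lesssim N^{-\eta/3}\|f|\mathcal F\|,\qquad0<\eta<\min(\eta_1,\eta_2,\eta_3,\eta_4).
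\]
For data that are sufficiently smooth in space, we thus obtain every rate below
\[
\min\Big\{m(1+\sigma)+\frac14,\ m+\delta_+\Big\}\ \text{ in }L_2,\qquad
\min\Big\{m\Big(\frac12+\sigma\Big)+\frac14,\ \delta_+\Big\}\ \text{ in }H^m .
\]
The bound \eqref{old} yields only rates below $m$ in $L_2$. The shape of the vertices has no influence on the rates above.

\end{document}
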